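\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title[Rigidity without Convexity]{Rigidity Theorems for Positively Curved Manifolds without Convexity of the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact manifold of dimension $n\geq4$ with sectional curvature at least $1$, whose boundary is isometric to the unit sphere, is the hemisphere. No condition is imposed on the second fundamental form. This settles the four dimensional case, left open by Ge, Lai and Zhu. The method also applies to intermediate Ricci curvature, to $\mathrm{CAT}(1)$ boundaries and to submanifolds of higher codimension.
\end{abstract}
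\maketitle

\section{Introduction}

A classical theorem of Toponogov \cite{T} says that on a closed surface with Gaussian curvature $K\geq1$ a simple closed geodesic has length at most $2\pi$, and that this length occurs only on the unit sphere. Min-Oo conjectured a higher dimensional version of the rigidity statement for scalar curvature, which was disproved by Brendle, Marques and Neves \cite{BMN}. For Ricci curvature one has the following result.

\begin{theorem}
\label{hw}(Hang--Wang \cite{HW}) Let $(M^{n},g)$, $n\geq2$, be a compact connected Riemannian manifold with $\mathrm{Ric}\geq(n-1)g$. If $\partial M$ is isometric to the unit sphere $\mathbb{S}^{n-1}$ and has nonnegative second fundamental form, then $(M,g)$ is isometric to the hemisphere $\mathbb{S}_{+}^{n}$.
\end{theorem}

Their argument runs as follows. A linear function on $\mathbb{S}^{n-1}$ is extended to a solution of $\Delta u+nu=0$. The function $|\nabla u|^{2}+u^{2}$ is subharmonic, so its maximum is attained on the boundary. Convexity gives a sign for the normal derivative there, and the Hopf lemma forces the function to be constant. Further results in this direction, also with hypotheses on the second fundamental form, are due to Miao and Wang \cite{MW} and Lai \cite{L}.

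Under a bound for sectional curvature one may hope to recognize the hemisphere from the intrinsic geometry of its boundary alone. This problem was recently studied by Ge, Lai and Zhu \cite{GLZ}.

\begin{question}
Let $(M^{n},g)$ be a compact connected Riemannian manifold with $\sec\geq1$ whose boundary is isometric to $\mathbb{S}^{n-1}$. Is $(M,g)$ isometric to $\mathbb{S}_{+}^{n}$?
\end{question}

For $n=2$ the answer is clearly negative. Ge, Lai and Zhu construct counterexamples for $n=3$ and prove rigidity for $n\geq5$. For $n=4$ they prove it when the second fundamental form is a Codazzi tensor, and they pose the general case as an open question. Our first theorem answers it.

\begin{theorem}
\label{main}Let $(M^{n},g)$, $n\geq4$, be a compact connected Riemannian manifold with nonempty boundary $\Sigma$. Suppose

\begin{itemize}
\item $\sec\geq1$,

\item $\Sigma$, with the induced metric, is isometric to $\mathbb{S}^{n-1}$.
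\end{itemize}

Then $(M,g)$ is isometric to $\mathbb{S}_{+}^{n}$.
\end{theorem}

Thus the Question has an affirmative answer exactly when $n\geq4$.

We fix some conventions. Manifolds, boundaries and metrics are smooth. If $\nu$ is a unit normal vector of a submanifold $\Sigma$, we write
\[
\Pi_{\nu}(X,Y)=-\langle\nabla_{X}Y,\nu\rangle.
\]
For a boundary, $\nu$ is the outer normal and we drop the subscript, so that convexity means $\Pi\geq0$. We write $\mathrm{Ric}_{k}\geq k$ if
\[
\sum_{i=1}^{k}\sec(X,E_{i})\geq k
\]
whenever $X,E_{1},\dots,E_{k}$ are orthonormal. For $k=1$ this is $\sec\geq1$, and for every $k$ it implies $\mathrm{Ric}\geq(n-1)g$. A closed Riemannian manifold, possibly disconnected, is called $\mathrm{CAT}(1)$ if its sectional curvature is at most $1$ and its injectivity radius is at least $\pi$. Round spheres of radius at least $1$ are examples.

Both hypotheses of Theorem \ref{main} can be relaxed.

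\begin{theorem}
\label{general}Let $(M^{n},g)$, $n\geq4$, be a compact connected Riemannian manifold with nonempty boundary $\Sigma$. Suppose

\begin{itemize}
\item $\mathrm{Ric}_{k}\geq k$ for some $k$ with $1\leq k\leq\max\{1,n-4\}$,

\item $\Sigma$ is $\mathrm{CAT}(1)$.
\end{itemize}

Then $(M,g)$ is isometric to $\mathbb{S}_{+}^{n}$.
\end{theorem}

Toponogov's theorem concerns a submanifold of a closed manifold. In that form it extends to higher codimension.

\begin{theorem}
\label{sub}Let $(M^{n},g)$ be a closed connected Riemannian manifold with $\sec\geq1$, and let $\Sigma^{m}\subset M$, $1\leq m<n$, be a closed embedded submanifold which is $\mathrm{CAT}(1)$ in the induced metric. Suppose that one of the following holds:

\begin{itemize}
\item $m\geq3n/4$,

\item $m\geq n/2$ and $\Sigma$ is totally geodesic.
\end{itemize}

Then $(M,g)$ is isometric to $\mathbb{S}^{n}$ and $\Sigma$ is a great sphere.
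\end{theorem}

The case $m=1$, $n=2$ is Toponogov's theorem. In the totally geodesic case the bound $m\geq n/2$ is sharp. When $M$ is known to be round, statements about $\Sigma$ of this kind come from the theory of relative nullity, see Ferus \cite{Fe} and Florit \cite{Fl}. Panov and Petrunin \cite{PP} obtain constant curvature from a totally geodesic unit hemisphere $\mathbb{S}_{+}^{2}$ in any codimension, assuming that the curvature equals $1$ in a neighborhood of it. Theorem \ref{sub} makes no such assumption.

The proofs rest on a two point form of the Hang--Wang maximum principle. In Section 2 we show that the best bound for $|\nabla u|^{2}+u^{2}$, over Lipschitz extensions of the linear functions, is determined by the minimum of a function on $\Sigma\times\Sigma$. In Section 3 we apply the maximum principle to this function and prove that there are no shortcuts through $M$ between points of $\Sigma$. The gain is that we need not take a full trace, so a few concave directions can be avoided. Comparing extrinsic and intrinsic distance by a two point function is a known device, see Huisken \cite{H}, Andrews and Clutterbuck \cite{AC} and the survey \cite{B}. The dimension count for parallel fields goes back to Frankel \cite{Fr}, and versions allowing a second fundamental form appear in \cite{FMR}. Theorems \ref{main} and \ref{general} are proved in Section 4, and Theorem \ref{sub} in Section 5.

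\section{The two point function}

In this section and the next, $(M^{n},g)$ is compact and connected, and we are in one of two cases:

\begin{itemize}
\item[(B)] $\Sigma=\partial M\neq\emptyset$ and $m=n-1$;

\item[(S)] $\partial M=\emptyset$ and $\Sigma$ is a closed embedded submanifold of dimension $1\leq m<n$.
\end{itemize}

In case (B) we regard $M$ as a domain in a slightly larger manifold whenever this is convenient. Let $d$ be the length distance of $M$, defined by curves in $M$. Let $\delta$ be the length distance of $\Sigma$, with $\delta=\infty$ between different components. Put $\bar{t}=\min\{t,\pi\}$, and for distinct $x,y\in\Sigma$ define
\[
Q(x,y)=\frac{\sin\left(\bar{d}(x,y)/2\right)}{\sin\left(\bar{\delta}(x,y)/2\right)}\in(0,1].
\]
The geodesics of $\Sigma$ have uniformly bounded curvature in $M$, so
\begin{equation}
d/\delta\rightarrow1\quad\text{uniformly as }\delta\rightarrow0.\label{diag}
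\end{equation}
Hence $Q$ extends continuously by $1$ to the diagonal, and
\[
\mu=\min_{\Sigma\times\Sigma}Q\in(0,1].
\]
We have $\mu=1$ if and only if $d\geq\bar{\delta}$ on $\Sigma\times\Sigma$.

For $0<\lambda\leq1$ and $t\in[0,\infty]$ let
\[
F_{\lambda}(t)=2\arcsin\left(\lambda\sin(\bar{t}/2)\right).
\]
By the definition of $\mu$,
\begin{equation}
d\geq F_{\mu}(\delta)\quad\text{on }\Sigma\times\Sigma.\label{low}
\end{equation}
Let $\lambda<1$ and $F=F_{\lambda}$. Differentiating $\sin(F/2)=\lambda\sin(t/2)$ gives, for $0\leq t<\pi$,
\begin{equation}
0\leq F'\leq\lambda,\qquad F'\tan\frac{t}{2}=\tan\frac{F}{2},\qquad2F''=-\left(1-F'^{2}\right)\tan\frac{F}{2}.\label{ode}
\end{equation}
Moreover $F'(\pi)=0$, and the last identity holds at $t=\pi$ for the left derivative. So $F$ is concave, nondecreasing and $\lambda$-Lipschitz on $[0,\infty)$.

The next proposition is not needed later, but it explains the link with \cite{HW}.

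\begin{proposition}
In case (B), suppose $\Sigma=\mathbb{S}^{n-1}$. Then $1/\mu$ is the smallest constant $\Lambda$ such that every function $f=\langle\alpha,\cdot\rangle$, $|\alpha|=1$, has a Lipschitz extension $u$ to $M$ with $|\nabla u|^{2}+u^{2}\leq\Lambda^{2}$ almost everywhere.
\end{proposition}

\begin{proof}
If $u$ is such an extension, then $\arcsin(u/\Lambda)$ is $1$-Lipschitz, so $|f(x)-f(y)|\leq2\Lambda\sin(\bar{d}(x,y)/2)$. For $\alpha$ parallel to $x-y$ the left side is $2\sin(\delta(x,y)/2)$. Hence $\Lambda\geq1/\mu$.

Conversely, the map $x\mapsto(\mu x,\sqrt{1-\mu^{2}})\in\mathbb{S}^{n}$ sends points at distance $\delta$ to points at distance $F_{\mu}(\delta)$. By (\ref{low}), $\arcsin(\mu f)$ is $1$-Lipschitz on $(\Sigma,d)$. Extend it to a $1$-Lipschitz function $v$ on $M$ and take $u=\mu^{-1}\sin v$.
\end{proof}

The maximum principle for $Q$ is a borderline one. The spherical lens of angle $\beta<\pi$ is convex and its boundary is intrinsically $\mathbb{S}^{n-1}$, yet $\mu=\sin(\beta/2)<1$. The lens violates (\ref{diag}) along its edge. We will use (\ref{diag}) to lift the comparison function by a small positive constant. This takes the place of the Hopf lemma.

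\section{Comparison of intrinsic and extrinsic distance}

\begin{theorem}
\label{comp}In case (B) or (S), suppose

\begin{itemize}
\item $M$ satisfies $\mathrm{Ric}_{k}\geq k$,

\item $\Sigma$ is $\mathrm{CAT}(1)$,

\item $\Pi_{\nu}$ has at most $j$ negative eigenvalues, for the outer normal in case (B) and for every unit normal in case (S),

\item $k+2j\leq2m-n+1$.
\end{itemize}

Then $d\geq\min\{\delta,\pi\}$ on $\Sigma\times\Sigma$.
\end{theorem}

The proof occupies the rest of this section. Assume that $\mu<1$. Then equality holds in (\ref{low}) at some pair $(x_{0},y_{0})$ of distinct points. Fix $\mu_{1}\in(\mu,1)$. By (\ref{diag}) there is $r>0$ such that
\begin{equation}
d\geq\mu_{1}\delta\quad\text{whenever }\delta\leq2r.\label{near}
\end{equation}
Since $F_{\mu}(t)\leq\mu t$, we have $\delta(x_{0},y_{0})>2r$. Put
\[
\eta=\min\left\{(\mu_{1}-\mu)r,\ \pi-2\arcsin\mu\right\}>0.
\]
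Then $d-F_{\mu}(\delta)\geq\eta$ whenever $r\leq\delta\leq2r$.

For $\lambda<\mu$ the difference $F_{\mu}-F_{\lambda}$ has a positive lower bound on $[r,\infty]$, and it tends to $0$ uniformly as $\lambda\rightarrow\mu$. We can therefore choose first $\lambda\in(0,\mu)$ and then $\varepsilon\in(0,\pi)$ so that
\[
G(t)=F_{\lambda}(t+\varepsilon)\quad\text{satisfies}\quad0<F_{\mu}-G<\eta\ \text{ on }[r,\infty].
\]
The function $G$ is positive, concave, nondecreasing and $\mu$-Lipschitz. In particular it is subadditive.

Let $a$ be the minimum of $d-G(\delta)$ over the compact set $\{\delta\geq r\}$, attained at $(x,y)$. By (\ref{low}) we have $a>0$, and evaluating at $(x_{0},y_{0})$ gives $a<\eta$. Since $d-G(\delta)>\eta$ where $r\leq\delta\leq2r$, the minimum is attained outside this range. Writing $\varphi=\delta(x,y)$ and $\ell=d(x,y)$, we have shown that
\begin{equation}
d\geq G(\delta)+a\ \text{ on }\{\delta\geq r\},\qquad\varphi>2r,\qquad\ell=G(\varphi)+a<\pi.\label{touch}
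\end{equation}

Let $\gamma:[0,\ell]\rightarrow M$ be a shortest path from $x$ to $y$, with unit speed. In case (S) it is a geodesic. In case (B) the boundary need not be convex, and we need the following lemma.

\begin{lemma}
\label{chord}In case (B), $\gamma$ is a geodesic which meets $\Sigma$ only at its endpoints, and it is transversal to $\Sigma$ there.
\end{lemma}

\begin{proof}
If $z\in\Sigma$ and $\delta(x,z)\leq r$, then $\delta(z,y)\geq r$, and (\ref{touch}) gives
\begin{equation}
d(z,y)\geq G(\delta(z,y))+a\geq\ell-\mu\,\delta(x,z).\label{slide}
\end{equation}
The same holds with $x$ and $y$ interchanged.

Suppose $z=\gamma(t)\in\Sigma$ for some $0<t<\ell$, so that $\ell=d(x,z)+d(z,y)$. If $\delta(x,z)\leq r$, then (\ref{near}) and (\ref{slide}) give $\ell\geq\ell+(\mu_{1}-\mu)\delta(x,z)$, which is absurd. Likewise $\delta(z,y)\leq r$ is impossible. Therefore, by subadditivity,
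\[
\ell\geq G(\delta(x,z))+G(\delta(z,y))+2a\geq G(\varphi)+2a=\ell+a,
\]
again a contradiction. Thus $\gamma((0,\ell))$ lies in the interior of $M$. Hence $\gamma$ is a geodesic, smooth up to its endpoints.

Suppose $\gamma'(0)$ is tangent to $\Sigma$. Let $z(t)$ be the geodesic of $\Sigma$ with the same initial velocity. Then $d(z(t),\gamma(t))=o(t)$, so $d(z(t),y)\leq\ell-t+o(t)$ as $t\rightarrow0^{+}$. But (\ref{slide}) gives $d(z(t),y)\geq\ell-\mu t$, and $\mu<1$. The endpoint $y$ is treated in the same way.
\end{proof}

Put
\[
\theta=\frac{G(\varphi)}{2}=\frac{\ell-a}{2},\qquad s=G'(\varphi)\in[0,\mu],
\]
with $s=0$ if $\varphi=\infty$.

\begin{lemma}
\label{test}There are unit vectors $T_{x}\in T_{x}\Sigma$, $T_{y}\in T_{y}\Sigma$ and a smooth function $\Phi$ near $(x,y)$ in $\Sigma\times\Sigma$ such that $\Phi\leq d$ and $\Phi(x,y)=\ell$, with the following property. For $W=(X,Y)\in T_{x}\Sigma\times T_{y}\Sigma$, put $\xi=\langle X,T_{x}\rangle$ and $\zeta=\langle Y,T_{y}\rangle$. Then
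\begin{align}
d\Phi(W)&=s(\xi+\zeta),\label{first}\\
D^{2}\Phi(W,W)&\geq-\tan\theta\left(|X|^{2}-s^{2}\xi^{2}+|Y|^{2}-s^{2}\zeta^{2}\right).\label{second}
\end{align}
\end{lemma}

\begin{proof}
If $\varphi>\pi-\varepsilon$, then $G(\delta)$ is constant near $(x,y)$ and $s=0$. We take $\Phi\equiv\ell$ and any unit vectors $T_{x},T_{y}$.

If $\varphi\leq\pi-\varepsilon$, then $\delta$ is smooth near $(x,y)$, because the injectivity radius of $\Sigma$ is at least $\pi$. Let
\[
\Phi=a+\widehat{G}(\delta),\qquad\widehat{G}(t)=2\arcsin\left(\lambda\sin\frac{t+\varepsilon}{2}\right).
\]
We have $\widehat{G}\leq G$, with equality on $[0,\pi-\varepsilon]$. So by (\ref{touch}), $\Phi\leq d$ near $(x,y)$ and $\Phi(x,y)=\ell$. Let $\sigma:[0,\varphi]\rightarrow\Sigma$ be the minimizing geodesic of $\Sigma$ from $x$ to $y$. Taking $T_{x}=-\sigma'(0)$ and $T_{y}=\sigma'(\varphi)$ gives (\ref{first}).

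Let $J$ be the Jacobi field of $\Sigma$ along $\sigma$ with end values $X-\xi T_{x}$ and $Y-\zeta T_{y}$. Since $\sec_{\Sigma}\leq1$,
\[
D^{2}\delta(W,W)\geq\int_{0}^{\varphi}\left(|J'|^{2}-|J|^{2}\right)dt.
\]
Integration by parts gives
\[
0\leq\int_{0}^{\varphi}\left|J'+\tan\left(t-\tfrac{\varphi}{2}\right)J\right|^{2}dt=\int_{0}^{\varphi}\left(|J'|^{2}-|J|^{2}\right)dt+\tan\frac{\varphi}{2}\left(|J(0)|^{2}+|J(\varphi)|^{2}\right).
\]
By (\ref{ode}) at $t=\varphi+\varepsilon$ we have $s\tan(\varphi/2)\leq\tan\theta$. (If $\varphi+\varepsilon=\pi$, then $s=0$.) Hence
\[
s\,D^{2}\delta(W,W)\geq-\tan\theta\left(|X|^{2}-\xi^{2}+|Y|^{2}-\zeta^{2}\right).
\]
Again by (\ref{ode}),
\[
\widehat{G}''(\varphi)(\xi+\zeta)^{2}=-\tfrac{1}{2}(1-s^{2})\tan\theta\,(\xi+\zeta)^{2}\geq-(1-s^{2})\tan\theta\left(\xi^{2}+\zeta^{2}\right).
\]
The sum of the left sides of the last two inequalities is $D^{2}\Phi(W,W)$, and (\ref{second}) follows.
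\end{proof}

We now vary $\gamma$. Let $V$ be a smooth vector field along $\gamma$ with $X=V(0)\in T_{x}\Sigma$ and $Y=V(\ell)\in T_{y}\Sigma$. Choose a variation of $\gamma$ with variation field $V$ whose endpoints move along the geodesics of $\Sigma$ with initial velocities $X$ and $Y$. In case (B), Lemma \ref{chord} shows that the varied curves stay in $M$ for small parameters of either sign. Their length $L$ is therefore at least the value of $\Phi$ at their endpoints, with equality at parameter $0$. With $W=(X,Y)$ this gives
\begin{equation}
L'(0)=d\Phi(W),\qquad L''(0)\geq D^{2}\Phi(W,W).\label{var}
\end{equation}

Put $N_{x}=-\gamma'(0)$ and $N_{y}=\gamma'(\ell)$. Since $L'(0)=\langle X,N_{x}\rangle+\langle Y,N_{y}\rangle$, we get from (\ref{first})
\[
N_{x}=sT_{x}+c\nu_{x},\qquad N_{y}=sT_{y}+c\nu_{y},\qquad c=\sqrt{1-s^{2}}>0,
\]
where $\nu_{x},\nu_{y}$ are unit normals of $\Sigma$. In case (B) they are the outer normals.

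Let $\mathcal{P}$ be the space of parallel fields along $\gamma$ orthogonal to $\gamma'$. It has dimension $n-1$. To $X\in T_{x}\Sigma$ associate the field $E\in\mathcal{P}$ with
\[
E(0)=X-\langle X,N_{x}\rangle N_{x}.
\]
This linear map is injective because $c>0$, and
\begin{equation}
|E|^{2}=|X|^{2}-s^{2}\langle X,T_{x}\rangle^{2}.\label{norm}
\end{equation}
Using $N_{y}$ and the value $E(\ell)$, we get a map $T_{y}\Sigma\rightarrow\mathcal{P}$ with the same properties.

The forms $\Pi_{\nu_{x}}$ and $\Pi_{\nu_{y}}$ are nonnegative on subspaces of dimension at least $m-j$. The images of these two subspaces in $\mathcal{P}$ intersect in a space of dimension at least
\[
2(m-j)-(n-1)\geq k.
\]
Choose orthonormal fields $E_{1},\dots,E_{k}$ in the intersection, and let $X_{i}\in T_{x}\Sigma$ and $Y_{i}\in T_{y}\Sigma$ be their preimages. Then
\[
\Pi_{\nu_{x}}(X_{i},X_{i})\geq0,\qquad\Pi_{\nu_{y}}(Y_{i},Y_{i})\geq0.
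\]
Define
\[
V_{i}=wE_{i}+b_{i}\gamma',\qquad w(t)=\frac{\cos(t-\ell/2)}{\cos(\ell/2)},
\]
where $b_{i}$ is the affine function for which $V_{i}(0)=X_{i}$ and $V_{i}(\ell)=Y_{i}$. The second variation formula for the corresponding length $L_{i}$ reads
\[
L_{i}''(0)=\int_{0}^{\ell}\left(w'^{2}-w^{2}\sec(\gamma',E_{i})\right)dt-c\,\Pi_{\nu_{x}}(X_{i},X_{i})-c\,\Pi_{\nu_{y}}(Y_{i},Y_{i}).
\]
Summing over $i$ and using $\mathrm{Ric}_{k}\geq k$, we obtain
\[
\sum_{i=1}^{k}L_{i}''(0)\leq k\int_{0}^{\ell}\left(w'^{2}-w^{2}\right)dt=-2k\tan\frac{\ell}{2}.
\]
On the other hand (\ref{var}), (\ref{second}) and (\ref{norm}) give $L_{i}''(0)\geq-2\tan\theta$ for each $i$. Hence $\tan(\ell/2)\leq\tan\theta$. This is impossible, since $0<\theta=(\ell-a)/2<\ell/2<\pi/2$. Therefore $\mu=1$, and Theorem \ref{comp} is proved.

\section{The proof of Theorems \ref{main} and \ref{general}}

Theorem \ref{main} is a special case of Theorem \ref{general}, so we assume the hypotheses of the latter. Put $m=n-1\geq3$. Then $k=1$ or $k\leq m-3$, and in both cases $k+2\leq m$. For orthonormal $X,Y$ tangent to $\Sigma$ the Gauss equation is
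\begin{equation}
\sec_{\Sigma}(X,Y)-\sec_{M}(X,Y)=\Pi(X,X)\Pi(Y,Y)-\Pi(X,Y)^{2}.\label{gauss}
\end{equation}

\begin{lemma}
\label{index}At each point $\Pi$ has at most one negative eigenvalue.
\end{lemma}

\begin{proof}
Let $\kappa_{1}\leq\dots\leq\kappa_{m}$ be the principal curvatures. Apply (\ref{gauss}) to principal directions and sum. For distinct indices $i,l_{1},\dots,l_{k}$ we get
\[
\kappa_{i}\left(\kappa_{l_{1}}+\dots+\kappa_{l_{k}}\right)\leq0.
\]
For $k=1$ this proves the lemma. Let $2\leq k\leq m-3$ and suppose $\kappa_{2}<0$. Taking $i=1$ gives $\kappa_{2}+\dots+\kappa_{k+1}\geq0$. Hence $\kappa_{k+1}>0$, and so $\kappa_{k+2}>0$ and $\kappa_{m}>0$. Taking $i=m$ and using $m-k\geq3$, we find
\[
0\geq\kappa_{m-k}+\dots+\kappa_{m-1}\geq\kappa_{3}+\dots+\kappa_{k+2}>\kappa_{2}+\dots+\kappa_{k+1}\geq0,
\]
a contradiction.
\end{proof}

Theorem \ref{comp} now applies with $j=1$, because $k+2\leq m=2m-n+1$. This is the step that requires $n\geq4$: each end of the chord may exclude one of the $n-1$ directions orthogonal to it, and at least one direction must remain. We conclude that
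\begin{equation}
d=\delta\quad\text{whenever }\delta\leq\pi.\label{equal}
\end{equation}

\begin{lemma}
\label{cod}The boundary has constant curvature $1$, and $\Pi$ is a nonpositive Codazzi tensor of rank at most one.
\end{lemma}

\begin{proof}
Suppose $\Pi(\sigma',\sigma')>0$ along a short unit speed geodesic $\sigma$ of $\Sigma$. Push $\sigma$ into $M$ with variation field $-\psi\nu$, where $\psi\geq0$ is nonzero and vanishes at the endpoints. The first variation of length is $-\int\psi\,\Pi(\sigma',\sigma')<0$, contrary to (\ref{equal}). So $\Pi\leq0$.

The right side of (\ref{gauss}) is then nonnegative, and $\sec_{M}\leq\sec_{\Sigma}\leq1$ on planes tangent to $\Sigma$. Any orthonormal pair $X,Y$ tangent to $\Sigma$ extends to an orthonormal family $X,E_{1}=Y,E_{2},\dots,E_{k}$ tangent to $\Sigma$. Since $\sum_{i}\sec_{M}(X,E_{i})\geq k$, every term equals $1$. Thus $\sec_{\Sigma}=1$ and the right side of (\ref{gauss}) vanishes identically. Hence $\Pi$ has rank at most one.

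Now replace $E_{1}$ by $Y\cos t+\nu\sin t$. The sum $\sum_{i}\sec_{M}(X,E_{i})$ is at least $k$ for all $t$ and equals $k$ at $t=0$. Differentiating at $t=0$ gives $\langle R(X,Y)X,\nu\rangle=0$. By the Codazzi equation,
\[
(\nabla_{Y}\Pi)(X,X)=(\nabla_{X}\Pi)(X,Y).
\]
This holds for orthonormal $X,Y$ and trivially for $Y=X$, hence for all $X,Y$. Polarizing in $X$ we get
\[
3(\nabla_{Y}\Pi)(X,Z)=(\nabla_{X}\Pi)(Y,Z)+(\nabla_{Y}\Pi)(X,Z)+(\nabla_{Z}\Pi)(X,Y).
\]
So $\nabla\Pi$ is totally symmetric.
\end{proof}

\begin{lemma}
The boundary is totally geodesic.
\end{lemma}

\begin{proof}
This follows from Lemma \ref{cod} and \cite{GLZ}, but the sign of $\Pi$ allows a short direct argument in the manner of Cheng and Yau \cite{CY}. Let $B=-\Pi\geq0$ and $h=\operatorname{tr}B$. As $B$ has rank at most one, $|B|^{2}=h^{2}$. A Codazzi tensor on an $m$-manifold of constant curvature $1$ satisfies
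\[
\Delta B=D^{2}h+mB-h\,g_{\Sigma}.
\]
Applying $\frac{1}{2}\Delta$ to $|B|^{2}=h^{2}$ therefore gives
\[
\left\langle h\,g_{\Sigma}-B,D^{2}h\right\rangle+|\nabla h|^{2}=|\nabla B|^{2}+(m-1)h^{2}.
\]
Since $h\,g_{\Sigma}-B\geq0$, the left side is nonpositive at a maximum point of $h$. Hence $\max h=0$ and $B=0$.
\end{proof}

Next, $\Sigma$ is connected, by Frankel's argument. Indeed, a shortest path among those joining different components would be a geodesic meeting $\Sigma$ orthogonally, and only at its ends. The second variations along an orthonormal basis of parallel normal fields would sum to $-\int\mathrm{Ric}(\gamma',\gamma')<0$, which is impossible.

A closed connected manifold of constant curvature $1$ with injectivity radius at least $\pi$ is the unit sphere. So $\Sigma$ is isometric to $\mathbb{S}^{n-1}$ and totally geodesic, while $\mathrm{Ric}\geq(n-1)g$. By Theorem \ref{hw}, $(M,g)$ is isometric to $\mathbb{S}_{+}^{n}$. This proves Theorems \ref{main} and \ref{general}.

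\bigskip

The bound on the injectivity radius cannot be omitted from Theorem \ref{general}. Cartan's minimal isoparametric hypersurface in $\mathbb{S}^{4}$ has principal curvatures $\sqrt{3},0,-\sqrt{3}$. By (\ref{gauss}) its sectional curvatures lie in $[-2,1]$, and the two domains it bounds are not hemispheres. We do not know whether the range of $k$ is optimal for $n\geq5$.

\section{Rigidity for submanifolds of small codimension}

We turn to Theorem \ref{sub}. Let $p=n-m$, and let $A$ be the vector valued second fundamental form of $\Sigma$, so that $\Pi_{\nu}=-\langle A,\nu\rangle$. Since $\sec_{\Sigma}\leq1\leq\sec_{M}$, the Gauss equation gives
\begin{equation}
\langle A(X,X),A(Y,Y)\rangle\leq|A(X,Y)|^{2}\label{saddle}
\end{equation}
for all tangent vectors $X,Y$. The following is a form of Otsuki's lemma \cite{O}. We include the proof.

\begin{lemma}
\label{otsuki}For every unit normal $\nu$, the form $\Pi_{\nu}$ has at most $p$ negative eigenvalues.
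\end{lemma}

\begin{proof}
Suppose $\Pi_{\nu}$ is negative definite on a subspace $S$ of dimension $p+1$. Let $X$ minimize $|A(X,X)|$ on the unit sphere of $S$, and put $Z=A(X,X)$. Then $Z\neq0$, and the Lagrange condition is
\[
\langle A(X,Y),Z\rangle=|Z|^{2}\langle X,Y\rangle\quad\text{for all }Y\in S.
\]
As $\dim S>p$, there is a unit vector $Y\in S$ with $A(X,Y)=0$. It is orthogonal to $X$. For the unit vectors $X_{t}=X\cos t+Y\sin t$ we have
\[
|A(X_{t},X_{t})|^{2}=|Z|^{2}+2t^{2}\left(\langle Z,A(Y,Y)\rangle-|Z|^{2}\right)+O(t^{4}).
\]
Minimality gives $\langle Z,A(Y,Y)\rangle\geq|Z|^{2}>0$, which contradicts (\ref{saddle}).
\end{proof}

We apply Theorem \ref{comp} in case (S) with $k=1$. Its numerical hypothesis becomes $2j\leq m-p$. If $m\geq3n/4$, then $m\geq3p$, and by Lemma \ref{otsuki} we may take $j=p$. If $\Sigma$ is totally geodesic and $m\geq n/2$, then $m\geq p$ and we take $j=0$. In both cases $d\geq\min\{\delta,\pi\}$ on $\Sigma\times\Sigma$.

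Every geodesic of $\Sigma$ of length $\pi$ is minimizing in $\Sigma$, and hence also in $M$. In particular $\Sigma$ is totally geodesic and $M$ has diameter at least $\pi$. By the maximal diameter theorem of Toponogov and Cheng \cite{C}, a complete connected $n$-manifold with $\mathrm{Ric}\geq(n-1)g$ and diameter at least $\pi$ is isometric to $\mathbb{S}^{n}$. So $M=\mathbb{S}^{n}$, and each component of $\Sigma$ is a great $m$-sphere. Points of different components would be at distance at least $\pi$, which is impossible for $m\geq1$. Thus $\Sigma$ is connected, and Theorem \ref{sub} is proved.

\bigskip

In the totally geodesic case the same proof works with $\sec\geq1$ replaced by $\mathrm{Ric}_{k}\geq k$ for some $k\leq2m-n+1$. Two examples show that the other hypotheses are needed. The real sphere $\mathbb{S}^{m}\subset\mathbb{S}^{2m+1}\subset\mathbb{C}^{m+1}$ projects to an embedded totally geodesic unit sphere in the lens space $\mathbb{S}^{2m+1}/\mathbb{Z}_{3}$, where $\mathbb{Z}_{3}$ acts by cube roots of unity. So the bound $m\geq n/2$ cannot be lowered. For $m\geq2$ the composition $\mathbb{S}^{m}\rightarrow\mathbb{RP}^{m}\subset\mathbb{CP}^{m}$ is a totally geodesic isometric immersion of the unit sphere into a simply connected manifold with $1\leq\sec\leq4$ and $n=2m$. So $\Sigma$ must be assumed embedded.

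\end{document}
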